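\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Localization for\\ Linearly Edge Reinforced Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Angel, Crawford and Kozma, and of
  Sabot and Tarr\`es, that small initial weights make the linearly edge
  reinforced random walk positive recurrent on every graph of bounded
  degree. The decay of the environment is deduced, through reversibility,
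  from the fact that the walk is unlikely to begin by running straight along
  a given path. Beyond textbook probability we use only de Finetti's theorem
  for Markov chains. We also recover the moment bound of Angel, Crawford and
  Kozma, with a better rate.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected graph with a marked vertex $v_0$ and a number
$a_e>0$ on each edge. The {\bf linearly edge reinforced random walk} (LRRW)
of Coppersmith and Diaconis sets out from $v_0$ and, at every step, crosses
one of the edges at its current position, picked with probability
proportional to its current weight. The current weight of $e$ is the initial
weight $a_e$ plus the number of earlier crossings of $e$, in either
direction.

The LRRW is not Markovian, but it is \emph{partially exchangeable}: the
probability that it begins with a given path depends only on how many steps
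the path makes from $x$ to $y$, for each ordered pair $(x,y)$. This gives
access to de Finetti's theorem for Markov chains, due to Diaconis and
Freedman (Theorem~\ref{T:DF} below). Whenever the LRRW is recurrent, it is
therefore a Markov chain with a random transition matrix, called the
environment.

Recurrence was studied on trees by Pemantle \cite{Pem}, and on the ladder and
on a subdivided square lattice by Merkl and Rolles \cite{MR05,MR09}. The
following general theorem is the main result of Angel, Crawford and Kozma
\cite[Theorem 1]{ACK}. Recurrence for small weights was obtained
independently by Sabot and Tarr\`es \cite{ST}. Our purpose is to give the
theorem a simpler proof.

\begin{theorem}\label{T:recurrence}
  Suppose that the degrees of $G$ are at most $K$, and that
  $a_e\le (26K)^{-4}$ for every edge $e$. Then the LRRW on $G$ is a.s.\
  positive recurrent.
\end{theorem}

That is, the walk is a mixture of irreducible, reversible, positive recurrent
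Markov chains on $V$. In particular, the fraction of time it spends at each
vertex has a positive limit, and these limits form the stationary
distribution of the chain. The initial weights need not be equal. We have not
tried to optimize the threshold.

A reversible environment is described by conductances $W_e$, which we
normalize to sum to $1$ over the edges at $v_0$. The proof of
Theorem~\ref{T:recurrence} shows that they decay exponentially. A little more
work gives the following rate, where $\dist(e,v_0)$ is the distance from
$v_0$ to the nearer endpoint of $e$.

\begin{theorem}\label{T:decay}
  For each $s\in(0,\frac13)$ there is a constant $C(s)$ with the following
  property. Suppose that the degrees of $G$ are at most $K$, that
  $a_e\le a\le(26K)^{-4}$ for all $e$, and that $C(s)Ka^{1-s}\le\frac12$.
  Write $e_1$ for the edge used in the first step of the walk. Then every
  edge $e$ satisfies
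  \[
    \E W_e^s\le \E\Big[\Big(\frac{W_e}{W_{e_1}}\Big)^s\Big]
    \le 2K\big(C(s)Ka^{1-s}\big)^{\dist(e,v_0)}.
  \]
\end{theorem}

This contains \cite[Theorem 2]{ACK}, which has $s<\frac14$, and $\sqrt a$ in
place of $a^{1-s}$.

In \S\ref{sec:decay} we bound the environment of a walk that is known to be
recurrent. Applying this bound twice, first to finite balls and then to $G$,
gives Theorem~\ref{T:recurrence} in \S\ref{sec:recurr}.
Theorem~\ref{T:decay} is proved in \S\ref{sec:rate} and is not needed for
Theorem~\ref{T:recurrence}.

\subsection{Back to the earlier proofs}

Sabot and Tarr\`es write the LRRW as a vertex reinforced jump process with
random rates, identify the environment of that process with a supersymmetric
$\sigma$ model, and adapt the localization argument of Disertori and Spencer
\cite{DS}. Collevecchio and Zeng \cite{CZ} replaced the last step, on $\Z^d$,
by a short fractional moment estimate for the random Schr\"odinger operator
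of \cite{STZ}. Their method gives a better threshold than ours. It still
requires the jump process, its time change, the explicit density of its
environment and the conditional laws of that density. None of these is used
here.

The closest argument to ours is that of \cite{ACK}, which is also sketched in
\cite{Koz}. From it we take the path of domination, the fractional moment
summed over all values of this path, the use of the environment for one
estimate and of the reinforcement for another, and the plan of assuming
recurrence first. In \cite{ACK} each ratio of consecutive conductances along
the path is compared with an estimator, read off from a race between the two
edges. One must then bound the moments of the estimation error, and show that
the estimators are small. The second task is the long one, and is carried out
by a coupling with six cases.

What is new here is Lemma~\ref{L:straight}, which makes it unnecessary to
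estimate these ratios. In a reversible environment, the weight of a vertex
$v$ times the probability of running straight back along a path from $v$ to
$v_0$ equals the probability of running straight forward. For a simple path
of length $n$, the average of the latter is at most $a^{n-1}$, by the
definition of the LRRW. This is our only source of decay. It remains to see
that the walk does not wait too long before stepping backwards, and for this a
crude bound with no small factor suffices (Lemma~\ref{L:back}). A bound of
this kind is one of the ingredients of the coupling in \cite{ACK}. Finally,
we pass to infinite graphs through hitting probabilities, as in \cite{MR09},
so that no tightness or weak limits of environments are needed.

\subsection{Notations and standard facts}\label{sec:facts}

Graphs are simple and connected, with at least one edge and with degrees at
most $K$. All initial weights are at most $a$, and $a_x=\sum_{e\ni x}a_e$.
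The LRRW is denoted by $X$, and is called \emph{recurrent} if it a.s.\
returns to $v_0$ infinitely often. The reversal of a path $\gamma$ is
$\bar\gamma$. For $k\in\{0,1,\dots\}^n$ we write $|k|=k_1+\dots+k_n$. We
quote one result.

\begin{theorem}[{\cite[Theorem 7]{DF}}]\label{T:DF}
  Let $X$ be a partially exchangeable process on a countable set, which
  starts at $v_0$ and a.s.\ returns there infinitely often. Then there is a
  random stochastic matrix $p$ such that, given $p$, the process $X$ is a
  Markov chain with transition matrix $p$.
\end{theorem}

The remaining facts are well known (see \cite{MR05,Rol}), and we include
their proofs. Each arrival at $x$ and each departure from $x$ adds $1$ to the
total weight of the edges at $x$. When the $j$th departure from $x$ is being
chosen, this total is therefore
\begin{equation}\label{eq:total}
  a_x+2j-1\quad\text{if }x\ne v_0,\qquad\qquad a_x+2j-2\quad\text{if }x=v_0.
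\end{equation}
In particular, this departure uses a given edge $e\ni x$ with conditional
probability at least $a_e/(a_x+2j)$, which is not summable in $j$. By the
conditional Borel--Cantelli lemma and connectivity, almost surely
\begin{equation}\label{eq:all}
  \begin{gathered}
    \text{if some vertex is visited infinitely often,}\\
    \text{then every edge is crossed infinitely often in both directions.}
  \end{gathered}
\end{equation}
Thus the LRRW on a finite graph is recurrent.

The probability that $X$ begins with a given path is a product of fractions.
The crossings of $e$ supply the numerators $a_e,a_e+1,\dots$, and the
departures from $x$ supply the denominators \eqref{eq:total}. So this
probability depends only on the number of crossings of each undirected edge
and the number of departures from each vertex. In particular $X$ is partially
exchangeable.

Suppose now that $X$ is recurrent, and let $p$ be given by
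Theorem~\ref{T:DF}. By \eqref{eq:all}, a.s.\ $p(x,y)>0$ exactly when $x$ and
$y$ are neighbors. Write $\P^p$ for the conditional law given $p$, and
$p(\gamma)$ for the product of the transition probabilities along $\gamma$.
If $\gamma$ starts at $v_0$ then
\begin{equation}\label{eq:mix}
  \E\,p(\gamma)=\P(X\text{ begins with }\gamma).
\end{equation}
For a closed path $c$ based at $v_0$, the concatenations $cc$, $c\bar c$ and
$\bar c\bar c$ have the same crossing and departure counts. Hence
\eqref{eq:mix} gives $\E[(p(c)-p(\bar c))^2]=0$, and a.s.\ $p(c)=p(\bar c)$
for all such $c$. It follows that
\begin{equation}\label{eq:W}
  W_v:=\frac{p(\gamma)}{p(\bar\gamma)},\qquad
  \gamma\text{ a path from $v_0$ to $v$},
\end{equation}
does not depend on the choice of $\gamma$. We have $W_{v_0}=1$, and extending
$\gamma$ by one step shows that $W_xp(x,y)=W_yp(y,x)$. So $(W_v)$ is a
reversible, hence invariant, measure for $p$. The conductance of $e=\{x,y\}$
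is $W_e=W_xp(x,y)$.

Finally, list for each vertex $x$ the destinations of the successive
departures from $x$. Under $\P^p$ these \emph{exit sequences} are
independent, and the one at $x$ is i.i.d.\ with law $p(x,\cdot)$. Indeed, the
Markov chain can be built from such sequences, and by \eqref{eq:all} it reads
all of their entries.

\section{Exponential Decay for a Recurrent Walk}\label{sec:decay}

Throughout this section the LRRW is assumed to be recurrent.

Call the vertex from which $x\ne v_0$ is first entered the parent of $x$.
Parents are visited before their children, so the ancestors of a vertex $v$
form a simple path from $v_0$ to $v$. Following \cite{ACK}, we call it the
{\bf path of domination} of $v$.

Fix a simple path $\gamma=(x_0,\dots,x_n)$ from $x_0=v_0$ to $x_n=v$, with
$n\ge1$, and let $\DD_\gamma$ be the event that it is the path of domination
of $v$. For $1\le i\le n$ put
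\[
  N_i=\min\{j\ge1:\text{the $j$th departure from $x_i$ goes to $x_{i-1}$}\}.
\]
These variables are defined, and a.s.\ finite, whether or not $\DD_\gamma$
occurs. The first lemma below says that $W_v$ is small unless the $N_i$ are
large. The second says that on $\DD_\gamma$ they are rarely large. In both,
$m_1,\dots,m_n$ are arbitrary positive integers.

\begin{lemma}\label{L:straight}
  $\E\big[W_v\one\{N_i=m_i\text{ for all }i\}\big]\le a^{n-1}$.
\end{lemma}

\begin{lemma}\label{L:back}
  If $Ka\le1$ then
  $\P(\DD_\gamma,\ N_i\ge m_i\text{ for all }i)\le(m_1\cdots m_n)^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:straight}]
  The event requires, for each $i$, that entry number $m_i$ of the exit
  sequence at $x_i$ be $x_{i-1}$. Under $\P^p$ this has probability
  $\prod_ip(x_i,x_{i-1})=p(\bar\gamma)$. By \eqref{eq:W} and \eqref{eq:mix},
  the expectation is at most
  \[
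    \E\big[W_v\,p(\bar\gamma)\big]=\E\,p(\gamma)
    =\P(X\text{ begins with }\gamma).
  \]
  To begin with $\gamma$, the walk must at each of $x_1,\dots,x_{n-1}$ choose
  an edge of weight at most $a$, out of a total weight of at least $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:back}]
  The event depends only on the trajectory, so we may construct the LRRW as
  we please. Let $U_{x,j}$, for $x\in V$ and $j\ge1$, be independent and
  uniform on $[0,1)$. At the $j$th departure from $x$, cut $[0,1)$ into
  half-open intervals, one for each neighbor, with lengths proportional to
  the current edge weights. Move to the neighbor whose interval contains
  $U_{x,j}$. At $x=x_i$, always put the interval of $x_{i-1}$ leftmost.

  On $\DD_\gamma$ the edge $\{x_{i-1},x_i\}$ is crossed before any departure
  from $x_i$. At the $j$th departure it thus has weight at least $1$, out of
  a total of at most $2j$ by \eqref{eq:total}, and its interval contains
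  $[0,\frac1{2j})$. So the event in the lemma forces
  $U_{x_i,j}\ge\frac1{2j}$ for all $i$ and all $j<m_i$. These conditions are
  independent, and since $(1-\frac1{2j})^2\le\frac j{j+1}$ for $j\ge1$,
  \begin{equation}\label{eq:product}
    \prod_{j=1}^{m-1}\Big(1-\frac1{2j}\Big)\le m^{-1/2}.
  \end{equation}
  The lemma follows.
\end{proof}

\begin{corollary}\label{C:decay}
  If the LRRW is recurrent and $a\le(26K)^{-4}$, then for every integer
  $R\ge1$,
  \[
    \sum_{v:\,\dist(v,v_0)\ge R}\E W_v^{1/4}\le 52K\,2^{-R}.
  \]
\end{corollary}

\begin{proof}
  Split $\DD_\gamma$ into the events
  \[
    A_k=\DD_\gamma\cap\{2^{k_i}\le N_i<2^{k_i+1}\text{ for all }i\},
    \qquad k\in\{0,1,\dots\}^n.
  \]
  On $A_k$ there are $2^{|k|}$ possible values of $(N_1,\dots,N_n)$, so
  Lemma~\ref{L:straight} gives $\E[W_v\one\{A_k\}]\le2^{|k|}a^{n-1}$.
  Lemma~\ref{L:back} gives $\P(A_k)\le2^{-|k|/2}$. By H\"older's inequality,
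  \[
    \E\big[W_v^{1/4}\one\{A_k\}\big]
    \le\E\big[W_v\one\{A_k\}\big]^{1/4}\,\P(A_k)^{3/4}
    \le 2^{-|k|/8}a^{(n-1)/4}.
  \]
  As $\sum_{j\ge0}2^{-j/8}<13$, summing over $k$ yields
  $\E[W_v^{1/4}\one\{\DD_\gamma\}]\le13^na^{(n-1)/4}$. At most $K^n$ paths of
  length $n$ start at $v_0$, and the path of domination of $v$ has length at
  least $\dist(v,v_0)$. Hence the sum in the statement is at most
  \[
    \sum_{n\ge R}(13K)^na^{(n-1)/4}\le13K\sum_{n\ge R}2^{1-n}=52K\,2^{-R}.
    \qedhere
  \]
\end{proof}

\section{Recurrence for Small Initial Weights}\label{sec:recurr}

\begin{proof}[Proof of Theorem~\ref{T:recurrence}]
  We first show that the walk is recurrent, and for this we may assume that
  $G$ is infinite. Fix $M\ge1$, and let $F_R$ be the event that the walk
  reaches distance $R$ from $v_0$ having returned to $v_0$ fewer than $M$
  times. This event has the same probability on $G$ as on the subgraph
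  induced by the ball of radius $R$ around $v_0$, with the same initial
  weights.

  The ball is finite, so Corollary~\ref{C:decay} applies to its environment.
  Given that environment, the expected number of visits to $v$ before the
  $M$th return is $MW_v$, because $W$ is the invariant measure with
  $W_{v_0}=1$. Therefore
  \[
    \P(F_R)\le\sum_{\dist(v,v_0)=R}\E\min\{1,MW_v\}
    \le\sum_{\dist(v,v_0)=R}\E\big[(MW_v)^{1/4}\big]
    \le52KM^{1/4}\,2^{-R}.
  \]
  If the walk on $G$ returns fewer than $M$ times in all, then by
  \eqref{eq:all} it a.s.\ leaves every ball, and $F_R$ occurs for every $R$.
  By the last bound this has probability $0$. Since $M$ was arbitrary, the
  LRRW on $G$ is recurrent.

  Now \S\ref{sec:facts} and Corollary~\ref{C:decay} apply to $G$ itself. The
  walk is a mixture of irreducible reversible chains, and
  $\E\sum_vW_v^{1/4}<\infty$. So a.s.\ $\sum_vW_v^{1/4}<\infty$, which
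  implies $\sum_vW_v<\infty$. An irreducible chain with a finite invariant
  measure is positive recurrent, and by the ergodic theorem the fraction of
  time it spends at $v$ tends to $W_v/\sum_uW_u>0$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{T:decay}}{Theorem 2}}
\label{sec:rate}

To improve the power of $a$ we record the first forward departure at each
vertex as well as the first backward one. This brings us closer to
\cite{ACK}: the ratio $N_i/T_i$ below plays the part of the estimator used
there.

By Theorem~\ref{T:recurrence} the walk is recurrent. The first inequality of
Theorem~\ref{T:decay} holds because $W_{e_1}=p(v_0,X_1)\le1$. For the second,
let $\gamma=(x_0,\dots,x_n)$, with $n\ge0$, be a simple path from $v_0$ to an
endpoint of $e$ which does not use $e$, and let $x_{n+1}$ be the other
endpoint. Let $\DD'_\gamma$ be the event that $\gamma$ is the path of
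domination of $x_n$ and that $e$ is first crossed from $x_n$. (The path of
domination of $v_0$ is the trivial one.) Almost surely exactly one of the
events $\DD'_\gamma$ occurs.

Fix $\gamma$. For $1\le i\le n$ keep the definition of $N_i$, and put
\[
  T_i=\min\{j\ge1:\text{the $j$th departure from $x_i$ goes to $x_{i+1}$}\}.
\]
For $k,l\in\{0,1,\dots\}^n$ let
\[
  A_{k,l}=\DD'_\gamma\cap
  \{2^{k_i}\le N_i<2^{k_i+1}\text{ and }2^{l_i}\le T_i<2^{l_i+1}
  \text{ for all }i\}.
\]
Writing $Y=W_e/W_{e_1}$, we claim that
\begin{equation}\label{eq:two}
  \E\big[Y\one\{A_{k,l}\}\big]\le K\,2^n\,2^{|k|-|l|},
  \qquad
  \P(A_{k,l})\le(2a)^n\,2^{-|k|/2}.
\end{equation}

\paragraph*{The first bound.}
Let $p_i=p(x_i,x_{i+1})$ and $q_i=p(x_i,x_{i-1})$. By \eqref{eq:W},
\[
  Y=\frac{p(v_0,x_1)}{p(v_0,X_1)}\prod_{i=1}^n\frac{p_i}{q_i}.
\]
Under $\P^p$ the first factor depends only on the exit sequence at $v_0$, and
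its mean is $p(v_0,x_1)\deg(v_0)\le K$. If $N_i=m$ and $T_i\ge t$, then entry
number $m$ of the exit sequence at $x_i$ is $x_{i-1}$, and the other entries
among the first $t-1$ differ from $x_{i+1}$. Thus
\[
  \frac{p_i}{q_i}\,\P^p(N_i=m,\ T_i\ge t)
  \le p_i(1-p_i)^{\max\{t-2,0\}}\le\frac2t.
\]
The last step is trivial for $t=1$, and for $t\ge2$ it follows from
$(t-1)p_i(1-p_i)^{t-2}\le\sum_{j\ge0}p_i(1-p_i)^j=1$. Take $t=2^{l_i}$ and
sum over the $2^{k_i}$ values of $m$. Dropping $\DD'_\gamma$ and using the
independence of the exit sequences at $x_0,\dots,x_n$, we get the first bound
in \eqref{eq:two}.

\paragraph*{The second bound.}
Construct the walk as in the proof of Lemma~\ref{L:back}, and at $x_i$ also
put the interval of $x_{i+1}$ rightmost. This is possible as
$x_{i+1}\ne x_{i-1}$. On $\DD'_\gamma$ the edge $\{x_i,x_{i+1}\}$ is first
crossed from $x_i$. At departure number $T_i$ it therefore has weight at most
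$a$, out of a total of at least $T_i$ by \eqref{eq:total}. So on $A_{k,l}$,
for each $i$ there is an integer $t\in[2^{l_i},2^{l_i+1})$ such that
\[
  U_{x_i,t}\ge1-\frac at
  \qquad\text{and}\qquad
  U_{x_i,j}\ge\frac1{2j}\quad\text{for all }j<2^{k_i},\ j\ne t.
\]
Omitting one factor from the product in \eqref{eq:product} at most doubles
it, so for given $i$ and $t$ this has probability at most
$(2a/t)2^{-k_i/2}$. The sum over $t$ is at most $2a\,2^{-k_i/2}$. The
conditions for different $i$ are independent, and the second bound in
\eqref{eq:two} follows.

\paragraph*{Summation.}
By H\"older's inequality and \eqref{eq:two},
\[
  \E\big[Y^s\one\{A_{k,l}\}\big]
  \le\E\big[Y\one\{A_{k,l}\}\big]^s\,\P(A_{k,l})^{1-s}
  \le K^s(2a^{1-s})^n\,2^{-(1-3s)|k|/2}\,2^{-s|l|}.
\]
Since $0<s<\frac13$, we may sum over $k$ and $l$ to get
\[
  \E\big[Y^s\one\{\DD'_\gamma\}\big]\le K\big(C(s)a^{1-s}\big)^n,
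  \qquad
  C(s)=\frac{2}{(1-2^{-(1-3s)/2})(1-2^{-s})}.
\]
There are at most $K^n$ choices of $\gamma$ of length $n$, and none with
$n<\dist(e,v_0)$. As $C(s)Ka^{1-s}\le\frac12$,
\[
  \E Y^s\le K\sum_{n\ge\dist(e,v_0)}\big(C(s)Ka^{1-s}\big)^n
  \le2K\big(C(s)Ka^{1-s}\big)^{\dist(e,v_0)}.
\]
This proves Theorem~\ref{T:decay}. \qed

\end{document}
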